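\documentclass[a4paper,11pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\Lalg}{L^{(\mathrm{alg})}}
\DeclareMathOperator{\ord}{ord}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Cai--Li--Zhai theorem on quadratic twists of elliptic curves}
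\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai, Li and Zhai determined the $2$-adic valuation of the algebraic central $L$-value in a family of quadratic twists of an elliptic curve with a rational point of order $2$. We deduce their theorem from a single two-term recursion for modular symbols, which adds one prime to the twist and whose second term is $2$-adically negligible. No summation over the divisors of the twisting parameter is needed. We also give an elementary proof of their result on the $2$-part of the Birch and Swinnerton-Dyer conjecture, and recover Zhai's extension to primes congruent to $3$ modulo $4$.
\end{abstract}

\maketitle

\section{Introduction}

Fix an elliptic curve $E/\BQ$ of conductor $C$ and a N\'eron differential $\omega$ on it, and put
$$
\Omega_E=\int_{E(\BR)}|\omega|,\qquad \Lalg(E,1)=L(E,1)/\Omega_E .
$$
When $L(E,1)\ne0$, the groups $E(\BQ)$ and $\Sha(E)$ are finite by the theorem of Gross--Zagier and Kolyvagin \cite{GZ,Kol}, and the formula conjectured by Birch and Swinnerton-Dyer reads
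\begin{equation}\label{bsd}
\Lalg(E,1)=\frac{|\Sha(E)|\cdot\prod_\ell c_\ell(E)}{|E(\BQ)|^2},
\end{equation}
the $c_\ell(E)$ being the Tamagawa numbers. Its \emph{$2$-part} is the statement that the two sides have the same $2$-adic valuation $\ord_2$.

We denote by $E^{(M)}$ the twist of $E$ by $\BQ(\sqrt M)$. For a prime $q\nmid C$, let $N_q=q+1-a_q$ be the order of $E(\BF_q)$, and set
$$
\CS=\{q\nmid C:\ q\equiv1 \bmod 4,\ \ord_2(N_q)=1\}
=\{q\nmid C:\ q\equiv1 \bmod 4,\ 4\mid a_q\}.
$$
Our purpose is to give a short proof of the main theorem of \cite{CLZ}.

\begin{thm}[Cai--Li--Zhai]\label{main}
Suppose that $E$ is optimal, and that
\begin{enumerate}
\item its Manin constant is odd;
\item $E(\BQ)[2]\cong\BZ/2\BZ$;
\item $\ord_2(\Lalg(E,1))=-1$.
\end{enumerate}
If $M$ is a product of $r\ge1$ distinct primes of $\CS$, then
$$
\ord_2(\Lalg(E^{(M)},1))=r-1 .
$$
Consequently $L(E^{(M)},1)\neq0$, and the groups $E^{(M)}(\BQ)$ and $\Sha(E^{(M)})$ are finite.
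\end{thm}

The case $r=1$ goes back to Zhai \cite{Zhai1}, and the case $E=X_0(49)$ to Coates, Li, Tian and Zhai \cite{CLTZ}. The proof in \cite{CLZ} follows the induction method of Zhao \cite{Zhao}. So do the later generalizations of Zhai \cite{Zhai2} and of Adachi, Nomoto and Shii \cite{ANS}; the last of these contains the simplest earlier proof that we know. In that method one attaches to each divisor $d$ of $M$ an imprimitive character sum of modular symbols of denominator $M$, and expresses it through $L(E^{(d)},1)$ and Euler factors. One then proves that the total of these $2^r$ sums is divisible by $2^r$. Since the $2^r-1$ sums with $d\ne M$ all have valuation $r-1$, a parity count gives the valuation of the remaining one.

We work instead with the modular symbol $\lambda_m$ of the twist $E^{(m)}$ itself, summed over a finite set $X\subset\BQ/\BZ$ which is stable under multiplication by squares. A comparison of Fourier coefficients gives
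\begin{equation}\label{intro}
\lambda_{mq}(X)=2\lambda_m(X')\pm a_q\lambda_m(X''),
\end{equation}
where $X'$ and $X''$ are sets of the same kind. For $m=1$ all these sums have valuation $-1$. As $4\mid a_q$, each new prime raises the valuation by exactly $1$, and $X=\{0\}$ gives the theorem. Thus the imprimitive sums, the integrality theorem and the parity count all disappear. The proof consists of Lemma \ref{twist} and Proposition \ref{key}, together with two standard facts on periods, also needed by the earlier proofs, which we recall in Section \ref{periods}. It makes no use of hypothesis (2).

\begin{remark}
The raw materials are classical. For the effect of twisting and of Hecke operators on modular symbols, see \cite{Manin} and \cite[Chapter I]{MTT}. We take $i\infty$ as base point, as is done in \cite{MTT,ANS}. Sums over quadratic residues, with $x$ paired against $-x$, occur in \cite[Section 3]{CLZ}, and our first step is in the spirit of Birch's lemma on Heegner points \cite{Birch}. A comparison modulo $2$ between the symbols of a form and of its twist is used for Iwasawa invariants in \cite{Adachi}. What appears to be new is the recursion in the form \eqref{intro}, and the induction over square-stable sets.
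\end{remark}

For completeness we also prove the second theorem of \cite{CLZ}. Put $E'=E/E(\BQ)[2]$.

\begin{thm}[Cai--Li--Zhai]\label{mainbsd}
In the situation of Theorem \ref{main}, suppose in addition that
\begin{enumerate}
\item $\Sha(E')[2]=0$;
\item every prime factor of $2C$ splits in $\BQ(\sqrt M)$;
\item the $2$-part of \eqref{bsd} is true for $E$.
\end{enumerate}
Then $\Sha(E^{(M)})$ has odd order, and the $2$-part of \eqref{bsd} is true for $E^{(M)}$.
\end{thm}

\begin{remark}
For Theorem \ref{mainbsd} we keep the strategy of \cite[Section 5]{CLZ}, used also in \cite{SZ}, which is to compare the local conditions for descent by a $2$-isogeny. We merely treat $E$ and $E'$ symmetrically and compute the local conditions directly, so that no formula for the ratio of the two Selmer groups is required.
\end{remark}

Much deeper results at the prime $2$ have appeared recently. Burungale and Tian \cite{BT} prove a rank zero $2$-converse theorem for curves with abelian $2$-division field by means of Kato's Euler system, and the preprint \cite{OAI} announces the $2$-part of the Birch and Swinnerton-Dyer formula whenever the $2^\infty$-Selmer group has corank at most one. Nothing from these works is used here.

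\section{Modular symbols}

From now on $E$ is optimal. Write $e(z)=e^{2\pi iz}$, and let $f=\sum_{k\ge1}a_ke(kz)$ be the newform of $E$. Let $m$ be an odd square-free positive integer prime to $C$, and let $\chi_m=\left(\frac{\cdot}{m}\right)$ be the Jacobi symbol. The twist $f_m=\sum_{k\ge1}\chi_m(k)a_ke(kz)$ is again a cusp form of weight $2$. For an odd prime $q$, let $g_q=\sum_{t\bmod q}e(t^2/q)$ be the Gauss sum, which equals $\sqrt q$ or $i\sqrt q$ according as $q\equiv1$ or $3 \bmod 4$. Put $g_m=\prod_{q\mid m}g_q$. For $x\in\BQ/\BZ$, and for a finite set $X\subset\BQ/\BZ$, define
$$
\lambda_m(x)=\frac{2\pi g_m}{\Omega_E}\int_0^\infty f_m(x+iy)\,dy,
\qquad
\lambda_m(X)=\sum_{x\in X}\lambda_m(x).
$$
Finally, let $Q_q=\{t^2/q:t\in\BZ\}\subset\BQ/\BZ$. This set has $(q+1)/2$ elements, including $0$.

\begin{lem}\label{twist}
Let $X\subset\frac1n\BZ/\BZ$, and let $q\nmid 2mnC$ be a prime such that $q^2X\subset X$. Then
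$$
\lambda_{mq}(X)=2\lambda_m(X+Q_q)-\chi_m(q)a_q\,\lambda_m(qX).
$$
\end{lem}

\begin{proof}
Write $\alpha_k=\chi_m(k)a_k$. We have
$$
\sum_{t\bmod q}f_m(z+t^2/q)+q^2f_m(q^2z)=g_qf_{mq}(z)+q\alpha_qf_m(qz).
$$
Indeed, the coefficients of $e(kz)$ agree for $q\nmid k$ because $\sum_te(kt^2/q)=\chi_q(k)g_q$. They agree for $q\mid k$ by the Hecke relation $\alpha_k+q\alpha_{k/q^2}=\alpha_q\alpha_{k/q}$, in which $\alpha_{k/q^2}=0$ if $q^2\nmid k$. Putting $z=x+iy$ and integrating over $y>0$, we obtain
$$
\sum_{t\bmod q}\lambda_m(x+t^2/q)+\lambda_m(q^2x)=\lambda_{mq}(x)+\alpha_q\lambda_m(qx).
$$
Now sum over $x\in X$. Since $q\nmid n$, the maps $X\times Q_q\to X+Q_q$ and $X\to qX$ are bijective, and $q^2$ permutes $X$. As $t$ varies, $t^2/q$ takes each non-zero value in $Q_q$ twice and the value $0$ once, and the terms $\lambda_m(q^2x)$ supply a second copy of the terms with $t=0$. So the left side sums to $2\lambda_m(X+Q_q)$.
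\end{proof}

\section{Periods}\label{periods}

Both lemmas of this section are well known (see \cite{Manin} and \cite{Pal} respectively); we include the proofs in order to fix the powers of $2$. Let $\fL_E$ be the period lattice of $\omega$, and $\Delta_E$ the minimal discriminant. The Manin constant $\nu_E$ is the integer such that $\omega$ pulls back to $2\pi i\nu_Ef(z)\,dz$ on $X_0(C)$. Put $\Lambda=(\nu_E\Omega_E)^{-1}\fL_E$.

\begin{lem}\label{pair}
If the denominator of $x$ is prime to $C$, then
$$
\lambda_1(x)\in\lambda_1(0)+\Lambda
\qquad\text{and}\qquad
\lambda_1(x)+\lambda_1(-x)\in2\lambda_1(0)+\nu_E^{-1}\BZ .
$$
\end{lem}

\begin{proof}
The cusps $0$ and $x$ are $\Gamma_0(C)$-equivalent, so $\nu_E\Omega_E(\lambda_1(x)-\lambda_1(0))=2\pi i\nu_E\int_0^xf(z)\,dz$ is a period $w\in\fL_E$. As the $a_k$ are real, $\lambda_1(-x)=\overline{\lambda_1(x)}$, and it remains to see that $w+\bar w\in\Omega_E\BZ$. If $\Delta_E<0$, this holds because $\fL_E\cap\BR=\Omega_E\BZ$. If $\Delta_E>0$, it holds because $\fL_E$ is generated by $\Omega_E/2$ and a purely imaginary number.
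\end{proof}

\begin{lem}\label{period}
Let $D\equiv1\bmod 4$ be square-free and prime to $C$. Then $\fL_{E^{(D)}}=\fL_E/\sqrt D$. If all prime factors of $m$ are $\equiv1\bmod4$, then $\lambda_m(0)=\Lalg(E^{(m)},1)$.
\end{lem}

\begin{proof}
Complete the square in a minimal equation, so that $E$ is $y^2=P(x)$ and $\omega=dx/2y$. Then $E^{(D)}$ is $y^2=D^3P(x/D)$, and over $\BQ(\sqrt D)$ its differential $dx/2y$ corresponds to $\omega/\sqrt D$. This differential is minimal at the primes dividing $D$, where the equation is integral and its discriminant $D^6\Delta_E$ has valuation $6$. It is minimal at all other primes, since there $\sqrt D$ is a unit and $\BQ(\sqrt D)$ is unramified. This proves the first assertion. For the second, we have $g_m=\sqrt m$, so $\lambda_m(0)=\sqrt m\,L(E^{(m)},1)/\Omega_E$, while $\Omega_{E^{(m)}}=\Omega_E/\sqrt m$.
\end{proof}

\section{The non-vanishing theorem}

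Call a set $X\subset\BQ/\BZ$ \emph{square-stable} if it contains $0$ and $k^2X\subset X$ for all $k\in\BZ$. The sets $\{0\}$ and $Q_q$ are square-stable, and if $X$ is square-stable then so are $X+Q_q$ and $qX$. Let $r(m)$ be the number of primes dividing $m$.

\begin{prop}\label{key}
Under the hypotheses of Theorem \ref{main}, let $M=mn$ with $m,n\ge1$, and let $X\subset\frac1n\BZ/\BZ$ be square-stable. Then $\lambda_m(X)$ is rational, and $\ord_2(\lambda_m(X))=r(m)-1$.
\end{prop}

\begin{proof}
We use induction on $r(m)$. Let $m=1$. Since $n$ is odd and $-1$ is a square modulo $n$, the set $X$ consists of $0$ and of pairs $\{x,-x\}$. The element $0$ contributes $\lambda_1(0)=\Lalg(E,1)$, of valuation $-1$. By Lemma \ref{pair}, each pair contributes a rational number of valuation at least $0$, because $\nu_E$ is odd. Hence $\ord_2(\lambda_1(X))=-1$.

Suppose the assertion known for $m$. Let $M=mqn$ with $q$ prime, and let $X\subset\frac1n\BZ/\BZ$ be square-stable. Then $X+Q_q$ and $qX$ are square-stable subsets of $\frac1{qn}\BZ/\BZ$, and Lemma \ref{twist} gives
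$$
\lambda_{mq}(X)=2\lambda_m(X+Q_q)\pm a_q\lambda_m(qX).
$$
Both terms are rational. The first has valuation $r(m)$, and the second has valuation at least $r(m)+1$, because $4\mid a_q$. So $\ord_2(\lambda_{mq}(X))=r(m)=r(mq)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $m=M$ and $X=\{0\}$, and apply Lemma \ref{period}. The finiteness statements follow from the theorem of Gross--Zagier and Kolyvagin.
\end{proof}

\section{The \texorpdfstring{$2$}{2}-part of the Birch--Swinnerton-Dyer formula}

We first recall descent by a $2$-isogeny \cite[X.4.2 and X.4.9]{Sil}. Consider elliptic curves
$$
A:\ y^2=x(x^2+ax+b),\qquad A':\ y^2=x(x^2-2ax+b'),\qquad b'=a^2-4b,
$$
over a field $K$ of characteristic not $2$. They are related by dual isogenies $\phi:A\to A'$ and $\hat\phi:A'\to A$, with kernels generated by $(0,0)$. There is a homomorphism $\delta:A(K)\to K^\times/K^{\times2}$, with kernel $\hat\phi A'(K)$, given by $\delta(x,y)=x$ for $x\ne0$ and $\delta(0,0)=b$. For $K=\BQ$, let $S(A)$ be the group of classes in $\BQ^\times/\BQ^{\times2}$ which lie in $\delta A(\BQ_v)$ for every place $v$. With the same notation for $A'$, one has
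\begin{equation}\label{descent}
S(A)/\delta A(\BQ)\cong\Sha(A')[\hat\phi],\qquad S(A')/\delta A'(\BQ)\cong\Sha(A)[\phi].
\end{equation}
If $a,b\in\BZ$ and $\ell\nmid2bb'$ is prime, then $\delta A(\BQ_\ell)$ is the group $U_\ell$ of unit classes, which has order $2$. Indeed, if $x\neq0$ is not a unit, then $x^2+ax+b$ has even valuation, and hence so has $x$. Moreover $\delta$ is non-trivial on $A(\BF_\ell)$, and so on $A(\BQ_\ell)$, because $\hat\phi:A'(\BF_\ell)\to A(\BF_\ell)$ is a non-injective map between groups of equal order.

Starting from a minimal equation, we may write $E$ and $E'$ in the above form, with $a,b\in\BZ$ and with $bb'$ divisible only by primes dividing $2C$. Their twists by $M$ are obtained on replacing $a,b,b'$ by $aM,bM^2,b'M^2$.

\begin{prop}\label{local}
Keep the hypotheses of Theorem \ref{main}, and suppose that every prime factor of $2C$ splits in $\BQ(\sqrt M)$. Then
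\begin{enumerate}
\item the $2$-primary torsion subgroups of $E(\BQ)$, $E'(\BQ)$ and $E^{(M)}(\BQ)$ have order $2$;
\item $\ord_2(\prod_\ell c_\ell(E^{(M)}))=r+\ord_2(\prod_\ell c_\ell(E))$;
\item $S(E^{(M)})=S(E)$ and $S(E'^{(M)})=S(E')$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q$ be any prime factor of $M$.

(1) The groups $E(\BF_q)$ and $E'(\BF_q)$ have order $N_q\equiv2\bmod4$, which gives the assertion for $E$ and $E'$. It also shows that neither group contains all the $2$-torsion, so $b'$ and $b$ are non-squares modulo $q$. Therefore $(0,0)$ is the only point of order $2$ in $E^{(M)}(\BQ_q)$, and it is not divisible by $2$ there, as $\delta(0,0)=b$ is non-trivial. Thus $E^{(M)}(\BQ_q)[2^\infty]$ has order $2$.

(2) The curve $E^{(M)}$ has additive reduction at $q$, so the points with non-singular reduction form a pro-$q$ subgroup of $E^{(M)}(\BQ_q)$, of index $c_q(E^{(M)})$. By what we have just shown, $\ord_2(c_q(E^{(M)}))=1$. At any prime $\ell\nmid M$, the curves $E$ and $E^{(M)}$ are either isomorphic over $\BQ_\ell$ or both of good reduction, so $c_\ell$ is unchanged.

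(3) We check that $\delta E^{(M)}(\BQ_v)=\delta E(\BQ_v)$ for all $v$. If $v\mid2C\infty$, then $M$ is a square in $\BQ_v$, and the isomorphism $(x,y)\mapsto(Mx,M^{3/2}y)$ preserves $\delta$. If $v\nmid2CM\infty$, both groups are $U_v$. Finally let $v=q$, so that $\delta E(\BQ_q)=U_q$. For $x\in\BQ_q$, the number $x^2+aMx+bM^2$ is a non-zero norm from the unramified quadratic extension $\BQ_q(\sqrt{b'})$, and so has even valuation. Hence $\delta E^{(M)}(\BQ_q)\subset U_q$, with equality because $\delta(0,0)=b$. The same argument, with $b$ and $b'$ interchanged, applies to $E'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainbsd}]
Since $L(E,1)\ne0$, the groups $E(\BQ)$, $E'(\BQ)$ and $\Sha(E)$ are finite. By Proposition \ref{local}(1), the $2$-part of \eqref{bsd} for $E$ says that $|\Sha(E)|\prod_\ell c_\ell(E)$ has valuation $1$. The order of $\Sha(E)$ is a square \cite{Cassels}, so it is odd, and $\ord_2(\prod_\ell c_\ell(E))=1$.

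Now $\Sha(E)[2]=\Sha(E')[2]=0$. By \eqref{descent} and Proposition \ref{local}(1), the groups $S(E)$ and $S(E')$ are generated by $b$ and $b'$ respectively. By Proposition \ref{local}(3), so are $S(E^{(M)})$ and $S(E'^{(M)})$. These generators are the images of the rational points $(0,0)$, so \eqref{descent} gives $\Sha(E'^{(M)})[\hat\phi]=\Sha(E^{(M)})[\phi]=0$. As $\hat\phi\phi=2$, it follows that $\Sha(E^{(M)})[2]=0$. By Proposition \ref{local}(1) and (2), the right side of \eqref{bsd} for $E^{(M)}$ therefore has valuation $(r+1)-2=r-1$. By Theorem \ref{main}, so has the left side.
\end{proof}

\section{Applications}

\subsection{An example}
Let $E=X_0(14)$, for which $\nu_E=1$, $\Lalg(E,1)=1/6$, $a_5=0$ and $a_{13}=-4$. As $\chi_5(13)=-1$, Lemma \ref{twist} gives
$$
\Lalg(E^{(65)},1)=2\lambda_5(Q_{13})-4\lambda_5(0)=4\lambda_1(Q_{13}+Q_5)-8\lambda_1(Q_5).
$$
Each of the two sums on the right is $1/6$ plus a rational number with odd denominator, so the valuation is $1$.

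\subsection{Primes congruent to \texorpdfstring{$3$}{3} modulo \texorpdfstring{$4$}{4}}
Lemma \ref{twist} imposes no condition on $q$ modulo $4$. Keeping track of the cardinality of $X$, we obtain a general congruence.

\begin{prop}\label{cong}
Let $E$ be any optimal curve, and let $M=q_1\cdots q_r$, where the $q_i\nmid 2C$ are distinct primes with $a_{q_i}$ even. Put $\epsilon_i=\chi_{q_1\cdots q_{i-1}}(q_i)$. Then
$$
\lambda_M(0)\equiv\lambda_1(0)\prod_{i=1}^r(q_i+1-\epsilon_ia_{q_i}) \pmod{2^r\Lambda}.
$$
\end{prop}

\begin{proof}
Let $m=q_1\cdots q_j$ and $n=M/m$. We claim that, for all square-stable $X\subset\frac1n\BZ/\BZ$,
$$
\lambda_m(X)\equiv|X|\,\lambda_1(0)\prod_{i=1}^j(q_i+1-\epsilon_ia_{q_i}) \pmod{2^j\Lambda}.
$$
For $j=0$ this follows from Lemma \ref{pair}. The passage from $j$ to $j+1$ is Lemma \ref{twist} with $q=q_{j+1}$, in which both coefficients are even, $2|X+Q_q|=(q+1)|X|$ and $|qX|=|X|$. Now take $j=r$ and $X=\{0\}$.
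\end{proof}

This yields the extension of Theorem \ref{main} found by Zhai \cite{Zhai2}.

\begin{thm}[Zhai]
Suppose that $E$ satisfies the hypotheses of Theorem \ref{main}, and that $\Delta_E<0$. Let $D\equiv1\bmod4$ be a square-free integer of either sign, prime to $C$, whose $r$ prime factors $q$ all satisfy $\ord_2(N_q)=1$. Then $\ord_2(\Lalg(E^{(D)},1))=r-1$.
\end{thm}

\begin{proof}
Apply Proposition \ref{cong} with $M=|D|$. We have $g_M^2=D$ and $\lambda_M(0)=g_ML(E^{(D)},1)/\Omega_E$, and each factor $q+1\pm a_q$ is $\equiv2\bmod4$. Hence, for some odd integer $u$,
$$
2^{-r}\nu_E\,g_ML(E^{(D)},1)\equiv u\,\nu_EL(E,1)\pmod{\fL_E}.
$$
Since $\fL_E\cap\BR=\Omega_E\BZ$, the order of the right side in $\BC/\fL_E$ is twice an odd number. By Lemma \ref{period}, the real number $2^{-r}\nu_EL(E^{(D)},1)$ has the same order in $\BC/\fL_{E^{(D)}}$. The discriminant of $E^{(D)}$ is also negative, so $\fL_{E^{(D)}}\cap\BR=\Omega_{E^{(D)}}\BZ$. Thus $2^{-r}\Lalg(E^{(D)},1)$ is a rational number of valuation $-1$.
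\end{proof}

\begin{thebibliography}{99}

\bibitem{Adachi} T. Adachi, \emph{Iwasawa invariants of sharp/flat $2$-adic $L$-functions for quadratic twists of elliptic curves}, arXiv:2607.05305.

\bibitem{ANS} T. Adachi, K. Nomoto, R. Shii, \emph{The $2$-adic valuations of the algebraic central $L$-values for quadratic twists of weight $2$ newforms}, arXiv:2403.11474.

\bibitem{Birch} B. J. Birch, \emph{Elliptic curves and modular functions}, Symposia Mathematica IV, Academic Press, 1970, 27--32.

\bibitem{BT} A. Burungale, Y. Tian, \emph{A rank-zero $2$-converse to the Gross--Zagier and Kolyvagin theorem for elliptic curves with abelian two-division field}, arXiv:2611.11566.

\bibitem{CLZ} L. Cai, C. Li, S. Zhai, \emph{On the $2$-part of the Birch and Swinnerton-Dyer conjecture for quadratic twists of elliptic curves}, J. Lond. Math. Soc. (2) 101 (2020), 714--734; arXiv:1712.01271.

\bibitem{Cassels} J. W. S. Cassels, \emph{Arithmetic on curves of genus $1$. IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. 211 (1962), 95--112.

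\bibitem{CLTZ} J. Coates, Y. Li, Y. Tian, S. Zhai, \emph{Quadratic twists of elliptic curves}, Proc. Lond. Math. Soc. (3) 110 (2015), 357--394.

\bibitem{GZ} B. Gross, D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. 84 (1986), 225--320.

\bibitem{Kol} V. A. Kolyvagin, \emph{Euler systems}, The Grothendieck Festschrift II, Progr. Math. 87, Birkh\"auser, 1990, 435--483.

\bibitem{Manin} Yu. I. Manin, \emph{Parabolic points and zeta functions of modular curves}, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 19--66.

\bibitem{MTT} B. Mazur, J. Tate, J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986), 1--48.

\bibitem{OAI} OpenAI, \emph{The two-primary Birch--Swinnerton-Dyer formula in Selmer corank at most one}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Pal} V. Pal, \emph{Periods of quadratic twists of elliptic curves}, with an appendix by A. Agashe, Proc. Amer. Math. Soc. 140 (2012), 1513--1525.

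\bibitem{SZ} J. Shu, S. Zhai, \emph{Generalized Birch lemma and the $2$-part of the Birch and Swinnerton-Dyer conjecture for certain elliptic curves}, arXiv:2102.11808.

\bibitem{Sil} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem{Zhai1} S. Zhai, \emph{Non-vanishing theorems for quadratic twists of elliptic curves}, Asian J. Math. 20 (2016), 475--502.

\bibitem{Zhai2} S. Zhai, \emph{The Birch--Swinnerton-Dyer exact formula for quadratic twists of elliptic curves}, arXiv:2102.11798.

\bibitem{Zhao} C. Zhao, \emph{A criterion for elliptic curves with lowest $2$-power in $L(1)$}, Math. Proc. Cambridge Philos. Soc. 121 (1997), 385--400.

\end{thebibliography}

\end{document}
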